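\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ACAZERO}{\mathrm{ACA}_0}
\newcommand{\PICAZERO}{\Pi^1_1\text{-}\mathrm{CA}_0}
\newcommand{\KPM}{\mathrm{KPM}}
\newcommand{\MCC}{\mathrm{MCC}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\scope}{\vartriangleleft}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Lower bounds on the well-quasi-ordering\\ of minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a well-known open problem whether the graph minor theorem extends from graphs to classes of graphs, that is, whether the minor-closed classes of finite graphs are well-quasi-ordered by inclusion. We show that this statement cannot be proved in $\Delta^1_2\text{-}\mathrm{CA}+\mathrm{BI}$, nor even in the set theory $\KPM$ of a recursively Mahlo universe. It thus lies far above the upper bound on the graph minor theorem found by Krombholz and Rathjen. Further, we exhibit an explicit family of minor-closed classes, each of bounded path-width, which is in fact well-quasi-ordered, although $\KPM$ does not prove this.
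\end{abstract}

\section{Introduction}

The metamathematics of the graph minor theorem of Robertson and Seymour (2004) is governed by two bounds. Friedman, Robertson and Seymour (1987) showed that the theorem is not provable in $\PICAZERO$. Krombholz and Rathjen (2020) showed that it becomes provable once $\Pi^1_2$-bar induction and $\Pi^1_3$-induction are added, and that the same holds for the immersion theorem and other results of the Graph Minors series. These theorems therefore stay within a fragment of $\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}$. One may ask whether this is a ceiling for the theory of minors of finite graphs, or only for the theorems proved so far.

The natural test case is the next question on the list. The graph minor theorem is equivalent to the statement that there is no infinite strictly descending sequence of minor-closed classes. Is there an infinite antichain of such classes? For arbitrary well-quasi-orders the downward closed sets can contain one (Rado 1954). The conjecture that this does not happen for graph minors is known as the $\omega^2$-well-quasi-ordering conjecture. Paul, Protopapas and Thilikos (2023) showed that it would give every minor-monotone graph parameter a finite universal obstruction, in the way that the grids form one for tree-width. It is also the first open case of the conjecture that finite graphs are better-quasi-ordered, on which see Georgakopoulos (2025). For classes with a common bound on their tree-width it follows from the work of Thomas (1989).

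In this paper we show that no proof of the conjecture can be carried out with the principles that suffice for the graph minor theorem. In fact the conjecture is not provable in $\KPM$, the Kripke--Platek set theory with a recursively Mahlo universe analyzed by Rathjen (1991). This theory contains $\Delta^1_2\text{-}\mathrm{CA}+\mathrm{BI}$, and hence also $\Pi^1_1$-transfinite recursion and $\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}$. We do not decide the conjecture. We do however prove the special case from which the lower bound is obtained, so that we arrive at a true statement about minors of finite graphs which is independent of $\KPM$.

Following Friedman, Robertson and Seymour (1987), we translate a condition on tree embeddings into a condition on connectivity. What is new is the use of repetition. A class can contain arbitrarily many disjoint copies of one configuration, and most of these copies have to be expanded without touching any given small set of vertices. This allows inclusions between classes to detect which vertices are \emph{local} to a copy. In this way they preserve the nested scopes of local declarations, and such declarations can be used to write down the ordinal notations for $\KPM$.

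\section{Well-quasi-ordering statements for classes and trees}

Graphs are finite and simple unless stated otherwise. An \emph{expansion} of $H$ in $G$ assigns to the vertices $x$ of $H$ pairwise disjoint, nonempty, connected sets $\mu(x)\subseteq V(G)$ so that $G$ has an edge between $\mu(x)$ and $\mu(y)$ whenever $xy\in E(H)$. If there is one, $H$ is a \emph{minor} of $G$. We denote the conjecture discussed above by $\MCC$:
\begin{quote}
For every sequence $\langle \CC_i:i\in\N\rangle$ of minor-closed classes of graphs there are $i<j$ so that $\CC_i\subseteq \CC_j$.
\end{quote}
In second order arithmetic such a sequence is coded by a single set. Given the graph minor theorem, each class can be replaced by its finitely many excluded minors. Then $\MCC$ turns into the following equivalent statement, which we call its \emph{finite form}:
\begin{quote}
For every sequence $\langle F_i:i\in\N\rangle$ of finite sets of graphs there are $i<j$ so that every graph in $F_j$ has a minor in $F_i$.
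\end{quote}

We next define the trees that will connect $\MCC$ to ordinals. Let $\Sigma$ be a finite alphabet in which every symbol has an arity. A \emph{$\Sigma$-tree} is a finite rooted tree with labels from $\Sigma$, in which a node $u$ whose label has arity $r$ has an ordered list of children $u_1,\ldots,u_r$. We write $u<v$ if $u$ is a proper ancestor of $v$. A \emph{scoped $\Sigma$-tree} is a $\Sigma$-tree with a relation $u\scope v$, read ``$v$ is in the scope of $u$'', so that
\begin{enumerate}[(S1)]
\item $u\scope v$ implies $u<v$,
\item if $u<v<w$ and $u\scope w$, then $u\scope v$, and
\item if $u\scope v$ and $v\scope w$, then $u\scope w$.
\end{enumerate}
An \emph{embedding} of a scoped tree $S$ into a scoped tree $T$ is a label-preserving map $f$ so that $f(u)_c\leq f(u_c)$ for every child $u_c$ of every node $u$, and so that $u\scope v$ implies $f(u)\scope f(v)$. We write $S\preceq T$ if there is an embedding. This relation is primitive recursive.

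Apart from the labels and the order of the children, scoped trees are the double forests of Carlson (2016) whose first order is a tree. Carlson also uses the second relation to code the levels of ordinal terms. His Double Kruskal Theorem concerns coverings, which need not preserve infima, and he shows that it is equivalent to uniform $\Pi^1_1$-reflection for $\PICAZERO$. Our embeddings preserve infima and labels, but like coverings they need not reflect $\scope$. We shall prove the following three theorems.

\begin{theorem}\label{graphs}
For every $\Sigma$ one can assign to each scoped $\Sigma$-tree $T$ a minor-closed class $\CC(T)$ of bounded path-width so that, provably in $\ACAZERO$,
\[\CC(S)\subseteq\CC(T)\iff S\preceq T.\]
\end{theorem}

\begin{theorem}\label{lower}
There is an alphabet $\Sigma_0$ of nine symbols so that $\KPM$ does not prove that the scoped $\Sigma_0$-trees are well-quasi-ordered by $\preceq$.
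\end{theorem}

\begin{theorem}[Scoped tree theorem]\label{truth}
For every $\Sigma$, the scoped $\Sigma$-trees are well-quasi-ordered by $\preceq$.
\end{theorem}

Like the ordinal analysis on which it relies, the proof of Theorem~\ref{lower} uses a weakly Mahlo cardinal in the metatheory. Together the three theorems give our main result.

\begin{theorem}\label{main}
$\KPM$ does not prove $\MCC$, even when each class is required to have bounded path-width. More precisely, the classes $\CC(T)$ for scoped $\Sigma_0$-trees $T$ are well-quasi-ordered by inclusion, but this is not provable in $\KPM$.
\end{theorem}

\begin{corollary}
$\KPM$ proves neither the finite form of $\MCC$ nor that finite graphs are better-quasi-ordered by the minor relation.
\end{corollary}

\begin{proof}
By Krombholz and Rathjen (2020) the graph minor theorem is provable in $\KPM$, and so is therefore the equivalence of $\MCC$ with its finite form. For the second statement, suppose that $\CC_i\not\subseteq\CC_j$ for all $i<j$, and let $G_{ij}$ be the graph with the least code in $\CC_i\setminus\CC_j$. Then $G_{ij}$ is not a minor of $G_{jk}$ for any $i<j<k$, so these graphs form a bad array.
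\end{proof}

\section{Scoped trees as minor-closed classes}

In this section we prove Theorem~\ref{graphs}. We begin by choosing a rigid graph for each symbol. Let $\Sigma=\{s_1,\ldots,s_t\}$, let $r$ bound the arities, and set $d:=2t+4r+14$. For $1\leq j\leq t$ take the tree on $d$ vertices that consists of three paths of lengths $1$, $j+1$ and $d-j-3$ with a common end, and let $B(s_j)$ be its complement.

The three lengths are distinct, so these graphs have no nontrivial automorphisms. They are pairwise non-isomorphic and all have the same numbers of vertices and edges. They are $4$-connected, since any two vertices have at least $d-8$ common neighbours. As a tree is bipartite, each of them contains a clique on $2r+7$ vertices. We divide such a clique into two triples $L$ and $R$, a vertex $z$, and $2r$ \emph{ports} $p_1,q_1,\ldots,p_r,q_r$. A copy of some $B(s)$, with these distinguished vertices, is called a \emph{block} with label $s$.

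Let $T$ be a scoped $\Sigma$-tree and $n\geq 1$. We define graphs $X_n(v)$ for $v\in T$ by recursion, starting at the leaves.
\begin{itemize}
\item Take $n$ disjoint blocks with the label of $v$. They are said to \emph{belong to} $v$. For $1\leq k<n$ join the triple $R$ of the $k$-th block to the triple $L$ of the next one by a perfect matching. The result is the \emph{chain} of $X_n(v)$.
\item For each block $B$ of the chain and each child $v_c$ of $v$, take a new copy of $X_n(v_c)$ and \emph{attach} it to $B$ as follows. If a block of this copy belongs to $w\geq v_c$, then its vertex $z$ is joined to the port $p_c$ of $B$ in case $w=v_c$ or $v\scope w$, and to the port $q_c$ of $B$ in case $v\scope w$.
\end{itemize}
Let $G_n(T):=X_n(\mathit{root}(T))$, and let $\CC(T)$ consist of all minors of the graphs $G_n(T)$, $n\geq1$. For any sequence of trees, the sequence of corresponding classes exists by arithmetical comprehension.

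The copies of $X_n(v)$ that occur in the construction of $G_n(T)$ are called the \emph{branches} of type $v$. A block together with the branches attached to it is a \emph{unit}. Thus a branch consists of $n$ units, one for each block of its chain. Branches and units are connected induced subgraphs. Any run of consecutive blocks in a chain induces a $3$-connected graph.

The \emph{height} of a node is the length of the longest path from it to one of its descendants. If $v$ has height $h$, then $X_n(v)$ has a path-decomposition with bags of size at most $2d(h+1)$. To obtain it, go through the units in order, concatenate the decompositions of their attached branches, and add the $k$-th and $(k+1)$-st block of the chain to the bags for the $k$-th unit (using one bag if $v$ is a leaf). Hence $\CC(T)$ has bounded path-width.

The following lemma is the point at which repetition is used.

\begin{lemma}\label{place}
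Let $Y$ be a branch of $G_m(T)$ whose type has height at most $h$. Let $\mu$ be an expansion in $Y$ of the graph induced by $3^h$ consecutive units of a branch of $G_n(S)$. Then among these units there is a unit $U$, with chain block $B$, for which there are a branch $Y'\subseteq Y$ and a block $B'$ in the chain of $Y'$ so that
\begin{enumerate}[a)]
\item $\mu(x)\subseteq Y'$ for every $x\in U$, and
\item $B$ and $B'$ have the same label, and $\mu(x)\cap B'=\{x'\}$ for every $x\in B$, where $x'$ is the vertex of $B'$ corresponding to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. The graph $Y$ has a tree-decomposition whose parts are the blocks of its chain, the six-element sets $R\cup L$ linking consecutive blocks, and the sets $Z\cup\{p_c,q_c\}$, where $Z$ is the $c$-th branch attached to a block of the chain and $p_c,q_c$ are ports of that block. Adjacent parts share at most three vertices.

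Let $B$ be the chain block of any of the given units. Each edge of the decomposition tree defines a separation of $Y$ of order at most three. Since $B$ is $4$-connected, exactly one of its two sides contains a set $\mu(x)$, $x\in B$, that avoids the separator. Orient the edge towards that side. Then there is a part $P$ towards which all incident edges point, and $P$ meets $\mu(x)$ for every $x\in B$. As $d>6$, it is not one of the sets $R\cup L$.

Suppose first that $P$ is a block $B'$. Since $|B|=|B'|$, every $\mu(x)$ with $x\in B$ contains exactly one vertex $g(x)$ of $B'$. If $xy$ is an edge of $B$, then $\mu(x)\cup\mu(y)$ contains a path from $g(x)$ to $g(y)$ with no inner vertex in $B'$. The neighbours of any component of $Y-B'$ form a clique in $B'$, so $g(x)$ and $g(y)$ are adjacent. Because $B$ and $B'$ have equally many edges, $g$ is an isomorphism. By the choice of the blocks, the labels agree and $g(x)=x'$. So we may take $Y'=Y$.

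Suppose now that $P=Z\cup\{p_c,q_c\}$, in which case $h\geq1$. Let $F$ be the set of the at most two vertices $x$ for which $\mu(x)$ contains $p_c$ or $q_c$. These ports separate $Z$ from the rest of $Y$, so the vertices of $B-F$ are expanded inside $Z$. The chain blocks of the given units induce a $3$-connected graph $C$. Hence $C-F$ is connected, and all of it is expanded inside $Z$. The same then holds for each of the given units that is disjoint from $F$. At most two units meet $F$, so there are $3^{h-1}$ consecutive ones that do not, and we apply the induction hypothesis to these and $Z$.
\end{proof}

\begin{lemma}
If $\CC(S)\subseteq\CC(T)$, then $S\preceq T$.
\end{lemma}

\begin{proof}
Let $h$ be the height of the root of $T$ and $n:=3^h$. There is an expansion $\mu$ of $G_n(S)$ in some $G_m(T)$. Starting at the root, we choose for each $u\in S$ a branch $X_u$ of type $u$ in $G_n(S)$ and a branch $Z_u$ of $G_m(T)$ inside which $X_u$ is expanded. For the root these are the whole graphs. Given $X_u$ and $Z_u$, Lemma~\ref{place} yields a unit $U_u$ of $X_u$ with chain block $B_u$, a branch $Y_u\subseteq Z_u$ and a block $B_u'$. Let $f(u)$ be the type of $Y_u$. It has the same label as $u$.

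For a child $u_c$ of $u$, let $X_{u_c}$ and $Z_{u_c}$ be the $c$-th branches attached to $B_u$ and $B'_u$ respectively. We have to check that $X_{u_c}$ is expanded inside $Z_{u_c}$. All vertices of $B'_u$ are used by the expansion of $B_u$, so $X_{u_c}$ is expanded inside a single component of $Y_u-B'_u$. The only such component adjacent to the port $p_c'$ of $B_u'$ is $Z_{u_c}$. Hence $\mu(p_c)\subseteq\{p_c'\}\cup Z_{u_c}$ for the port $p_c$ of $B_u$. As $p_c$ has a neighbour in $X_{u_c}$, the component in question is $Z_{u_c}$. This completes the construction, and shows that $f(u)_c\leq f(u_c)$.

It remains to see that $f$ preserves scopes. Suppose that $u\scope v$ and $u_c\leq v$, but that $f(u)\scope f(v)$ fails. Let $w$ be the first node with $f(u)<w\leq f(v)$ that is not in the scope of $f(u)$, and let $W$ be the branch of type $w$ with $Y_v\subseteq W\subseteq Y_u$. If $f(u)\leq x<w\leq w'$, then $x\scope w'$ is impossible. Indeed it would give $x\scope w$ by (S2), and since $x=f(u)$ or $f(u)\scope x$, we would get $f(u)\scope w$ by (S3). Consequently $W$ has just one neighbour in $Y_u-W$, namely a port $a$ of the block to which $W$ is attached.

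Now the vertex $z$ of $B_v$ is adjacent to both ports $p_c$ and $q_c$ of $B_u$, and $\mu(z)\subseteq W$. The sets $\mu(p_c)$ and $\mu(q_c)$ are connected subsets of $Y_u$, and each contains a vertex of $B_u'$, which lies outside $W$. So both contain $a$, which contradicts their disjointness.
\end{proof}

\begin{lemma}
If $S\preceq T$, then $G_n(S)$ is a minor of $G_n(T)$ for every $n$.
\end{lemma}

\begin{proof}
Let $f$ be an embedding. Map the chain of $G_n(S)$ onto the chain of a branch of type $f(\mathit{root}(S))$. Suppose that a block $B$ belonging to $u$ has been mapped onto a block $D_0$ belonging to $f(u)$, and let $u_c$ be a child of $u$. Let $f(u)=x_0<x_1<\cdots<x_{k+1}=f(u_c)$ be the path in $T$, so that $x_1=f(u)_c$. For $1\leq i\leq k$ choose a block $D_i$ in the chain of the branch of type $x_i$ attached to $D_{i-1}$. Add $D_1,\ldots,D_k$ to the expansion of the port $p_c$ of $B$, which stays connected. Then map the chain of the $c$-th branch attached to $B$ onto the chain of the branch of type $f(u_c)$ attached to $D_k$, and continue.

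The resulting sets are disjoint. The edges from $p_c$ to the chain just mapped are supplied by a port of $D_k$. The edges arising from a relation $u\scope w$ are supplied by the relation $f(u)\scope f(w)$.
\end{proof}

The arguments above only use induction on finite objects, so they can be carried out in $\ACAZERO$. This proves Theorem~\ref{graphs}.

\section{Ordinal notations as scoped trees}

We use the collapsing functions of Buchholz (1993). Let $M$ be a weakly Mahlo cardinal and let $\mathrm{Reg}$ be the set of uncountable regular cardinals $\leq M$. (For the replacement of large cardinals by recursively large ordinals in notation systems for $\KPM$, see Rathjen (1994).) Let $\varphi$ be the binary Veblen function. Sets $C(\alpha,\beta)$ and ordinals $\psi_\kappa\alpha$ for $\kappa\in\mathrm{Reg}$ are defined by recursion on $\alpha$. Call a pair $(\pi,\eta)$ with $\pi\in\mathrm{Reg}$ \emph{normal} if $\pi,\eta\in C(\eta,\psi_\pi\eta)$. Then $C(\alpha,\beta)$ is the closure of $\beta\cup\{0,M\}$ under $+$, $\varphi$ and the map $(\pi,\eta)\mapsto\psi_\pi\eta$ on normal pairs with $\eta<\alpha$, and
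\[\psi_\kappa\alpha:=\min\{\beta\in D_\kappa(\alpha):C(\alpha,\beta)\cap\kappa\subseteq\beta\},\]
where
\begin{align*}
D_M(\alpha)&:=\{\beta\in\mathrm{Reg}:\alpha\in C(\alpha,M)\Rightarrow\alpha\in C(\alpha,\beta)\},\\
D_\kappa(\alpha)&:=\{\beta:\kappa\in C(\alpha,\kappa)\Rightarrow\kappa\in C(\alpha,\beta)\}\qquad\text{for }\kappa<M.
\end{align*}
Write $\Omega$ for $\aleph_1$, and set $\rho:=\psi_\Omega(\varepsilon_{M+1})$ and $\OO:=C(\varepsilon_{M+1},0)$. The only proof-theoretic result that we need is the upper bound from the ordinal analysis of $\KPM$, in Buchholz's notation.

\begin{theorem}[Rathjen 1991, Buchholz 1993]\label{kpm}
$|\KPM|\leq\rho$. In particular, a primitive recursive relation whose well-foundedness is provable in $\KPM$ has height less than $\rho$.
\end{theorem}

For convenience we include the proofs of some standard properties of these functions. An ordinal is \emph{strongly critical} if it is nonzero and closed under $\varphi$.

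\begin{lemma}\label{basic}
\begin{enumerate}[a)]
\item $\psi_\kappa\alpha$ is strongly critical, and $C(\alpha,\psi_\kappa\alpha)\cap\kappa=\psi_\kappa\alpha<\kappa$.
\item $\psi_\kappa\alpha\in\mathrm{Reg}$ if and only if $\kappa=M$.
\item Distinct normal pairs have distinct values.
\item $\rho\subseteq\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\beta<\kappa$ with $C(\alpha,\beta)\cap\kappa\subseteq\beta$ form a club in $\kappa$, and the implication in the definition of $D_\kappa(\alpha)$ holds for all large $\beta<\kappa$. Since $M$ is weakly Mahlo, a) follows. If $\kappa<M$ and $\psi_\kappa\alpha$ were in $\mathrm{Reg}$, then the same argument carried out below $\psi_\kappa\alpha$ would contradict its minimality. This gives b).

For c), let $\gamma=\psi_\pi\eta=\psi_\kappa\alpha$ with both pairs normal. If $\eta<\alpha$, then $\gamma\in C(\alpha,\gamma)\cap\kappa=\gamma$. So $\eta=\alpha$ by symmetry. If now $\pi<\kappa$, then $\pi\in C(\alpha,\gamma)\cap\kappa=\gamma$, although $\gamma<\pi$.

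For d) we show $\psi_\Omega\alpha\subseteq C(\alpha,0)$ by induction on $\alpha$. Note that $\Omega=\psi_M0$ belongs to $C(\eta,0)$ for all $\eta>0$, while a normal pair $(\pi,0)$ has $\pi=M$. So by a) and b) a normal pair $(\pi,\eta)$ with countable value has $\pi=\Omega$. Let $\beta$ be the least ordinal not in $C(\alpha,0)$. It is strongly critical, and $C(\alpha,\beta)=C(\alpha,0)$. The induction hypothesis gives $\psi_\Omega\eta\leq\beta$ for $\eta<\alpha$. By induction on the generation of $C(\alpha,0)$, all of its countable elements are therefore below $\beta$. As $\beta\in D_\Omega(\alpha)$, we obtain $\psi_\Omega\alpha\leq\beta$.
\end{proof}

Call the strongly critical elements of $\OO\cap M$ \emph{constants}. The Cantor and Veblen normal forms express every $\alpha\in\OO$ by $+$ and $\varphi$ from $0$, $M$ and strongly critical ordinals below $M$. Let $K(\alpha)$ be the finite set of the latter that occur in this expression. Both $K(\alpha+\beta)$ and $K(\varphi\alpha\beta)$ are subsets of $K(\alpha)\cup K(\beta)$. Thus, when any set $C(\eta,\beta)$ is generated in stages, the members of $K(\alpha)$ appear no later than $\alpha$. Moreover, a constant $\delta\geq\beta$ can first appear only as the value of a normal pair, which is unique by Lemma~\ref{basic}.

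Applying this to $\OO$ and using Lemma~\ref{basic} b), we see that every constant $\delta$ has exactly one of the forms
\[\delta=\psi_M\xi_\delta\qquad\text{or}\qquad\delta=\psi_\kappa\alpha_\delta\ \text{ with }\ \kappa=\psi_M\xi_\delta,\]
where all pairs are normal. We speak of constants of the \emph{first} and \emph{second kind}. The \emph{arguments} $\xi_\delta$ and $\alpha_\delta$ appear in $\OO$ at an earlier stage than $\delta$.

For $\alpha\in\OO$ and an ordinal $\gamma$, let $H_\gamma(\alpha)$ be the least set that includes $K(\alpha)$ and that includes $K(\eta)$ whenever $\eta$ is an argument of one of its members $\delta\geq\gamma$. This is a finite set of constants. If $\delta\in H_\gamma(\alpha)$ is of the second kind and $\delta\geq\gamma$, then clearly
\begin{equation}\label{nest}
H_\delta(\alpha_\delta)\subseteq H_\gamma(\alpha).
\end{equation}

\begin{lemma}\label{args}
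Let $\gamma$ and $\gamma'$ be constants.
\begin{enumerate}[a)]
\item $K(\xi_\gamma)\subseteq\gamma$.
\item If $\gamma$ is of the second kind, then $\xi_\gamma<\alpha_\gamma$, and $\alpha_\delta<\alpha_\gamma$ for every $\delta\in H_\gamma(\alpha_\gamma)$ of the second kind with $\delta\geq\gamma$.
\item Suppose that $\gamma$ and $\gamma'$ are of the same kind, that $\xi_\gamma\leq\xi_{\gamma'}$ and $K(\xi_\gamma)\subseteq\gamma'$, and, for the second kind, that $\alpha_\gamma\leq\alpha_{\gamma'}$. Then $\gamma\leq\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi,\alpha$ for the arguments of $\gamma$ and set $\kappa:=\psi_M\xi$, and similarly for $\gamma'$. By normality $K(\xi)\subseteq C(\xi,\kappa)\cap M=\kappa$, which is a) for the first kind.

Let $\gamma$ be of the second kind. Then $\kappa\in C(\alpha,\gamma)$ and $\kappa>\gamma$, so $\xi<\alpha$ and $\xi\in C(\alpha,\gamma)$. Hence $K(\xi)\subseteq C(\alpha,\gamma)\cap\kappa=\gamma$. In the same way, if $\delta\geq\gamma$ is any constant in $C(\alpha,\gamma)$, then its arguments lie in $C(\alpha,\gamma)$ and are less than $\alpha$. Since $\alpha\in C(\alpha,\gamma)$, it follows that $H_\gamma(\alpha)\subseteq C(\alpha,\gamma)$, and b) is proved.

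For c), note that $K(\xi)\subseteq\gamma'\leq\kappa'$. So $\xi\in C(\xi,\kappa')$ and thus $\kappa'\in D_M(\xi)$. Also $C(\xi,\kappa')\cap M\subseteq C(\xi',\kappa')\cap M=\kappa'$. Therefore $\kappa\leq\kappa'$, which settles the first kind. For the second kind we have $\xi\in C(\alpha,\gamma')$ and $\xi<\alpha$. So $\kappa\in C(\alpha,\gamma')$ and $\gamma'\in D_\kappa(\alpha)$. Finally $C(\alpha,\gamma')\cap\kappa\subseteq C(\alpha',\gamma')\cap\kappa'=\gamma'$, whence $\gamma\leq\gamma'$.
\end{proof}

The tree for an ordinal will declare the constants it needs one after another, in increasing order, each together with its definition. A definition may declare larger constants of its own. The alphabet $\Sigma_0$ consists of the nullary symbols $0$, $M$, $\mathsf{const}$, the unary symbols $\mathsf{in}$, $\mathsf{out}$, the binary symbols $+$, $\varphi$, $\mathsf{let}_1$ and the ternary symbol $\mathsf{let}_2$. During the construction each node $w$ receives an ordinal $\val(w)$. These values are not part of the resulting scoped tree.

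For $\alpha\in\OO$ let $t(\alpha)$ be the syntax tree of the above expression for $\alpha$, where every occurrence of a constant is a leaf labelled $\mathsf{const}$. The value of a node is that of its subexpression. Values do not increase when passing from a node of $t(\alpha)$ to a descendant.

Next we define a tree $E(\alpha,\gamma,e)$ for $\alpha\in\OO$, an ordinal $\gamma$ and $e\in\{\mathsf{in},\mathsf{out}\}$. Let $\delta_1<\cdots<\delta_n$ be the members of $H_\gamma(\alpha)$ that are $\geq\gamma$. The tree has a path $x_1<\cdots<x_{n+1}$ beginning at its root, with the following labels and children.
\begin{itemize}
\item If $\delta_k$ is of the first kind, then $x_k$ has label $\mathsf{let}_1$ and value $\delta_k$. Its children are the root of a copy of $t(\xi_{\delta_k})$, and $x_{k+1}$.
\item If $\delta_k$ is of the second kind, then $x_k$ has label $\mathsf{let}_2$ and value $\delta_k$. Its children are the roots of copies of $t(\xi_{\delta_k})$ and $E(\alpha_{\delta_k},\delta_k,\mathsf{in})$, and $x_{k+1}$.
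\item The \emph{final node} $x_{n+1}$ has label $e$ and value $\alpha$. Its child is the root of a copy of $t(\alpha)$.
\end{itemize}
This is a recursion on the stage at which $\alpha$ appears in $\OO$. Set $T(\alpha):=E(\alpha,0,\mathsf{out})$.

Nodes labelled $\mathsf{let}_1$ or $\mathsf{let}_2$ are called \emph{declarations}. A declaration \emph{governs} its last child and all descendants of that child. For every copy of a tree $E(\beta,\gamma,e)$ used in the construction of $T(\alpha)$, the values of the declarations governing its root are less than $\gamma$ and include all of $H_\gamma(\beta)\cap\gamma$. This is trivial for $T(\alpha)$ itself, and it is passed on to the nested copies by (\ref{nest}). Together with Lemma~\ref{args} a) it shows that
\begin{enumerate}[(G1)]
\item if $x$ governs a declaration $y$, then $\val(x)<\val(y)$, and
\item every leaf labelled $\mathsf{const}$ is governed by a declaration with the same value.
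\end{enumerate}
Define $x\scope w$ to hold if $x$ governs $w$, unless $w$ is labelled $\mathsf{const}$ and $\val(w)<\val(x)$. Then (S1) and (S2) are immediate, and (S3) follows from (G1). So $T(\alpha)$ is a scoped $\Sigma_0$-tree.

\begin{lemma}\label{reflect}
If $\alpha,\alpha'\in\OO$ and $T(\alpha)\preceq T(\alpha')$, then $\alpha\leq\alpha'$.
\end{lemma}

\begin{proof}
Let $f$ be an embedding, and call a node $w$ of $T(\alpha)$ \emph{good} if $\val(w)\leq\val(f(w))$.

We first show that all nodes of a copy of some $t(\beta)$ are good, provided that the declarations governing this copy are good. For leaves labelled $0$ or $M$ there is nothing to prove. If $w$ is labelled $\mathsf{const}$, then by (G2) there is a declaration $x\scope w$ with the same value. Hence $f(x)\scope f(w)$, and as $f(w)$ is labelled $\mathsf{const}$ we get
\[\val(w)=\val(x)\leq\val(f(x))\leq\val(f(w)).\]
If $w$ is labelled $+$ or $\varphi$ and its children are good, then $\val(w_c)\leq\val(f(w_c))\leq\val(f(w)_c)$ for $c=1,2$. So $w$ is good, because $+$ and $\varphi$ are weakly increasing in both arguments. Likewise a final node is good if its child is.

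We now show that every declaration $x$ is good, by induction on the position of its last child in the left-to-right preorder of $T(\alpha)$. Consider the subtrees at the other children of $x$. A declaration that governs a node in one of these has an earlier last child than $x$, and so it is good. By the previous paragraph, all final nodes and all nodes of copies of trees $t(\beta)$ in these subtrees are good.

Let $\gamma:=\val(x)$ and $\gamma':=\val(f(x))$. These are constants of the same kind. The first subtree $t(\xi_\gamma)$ of $x$ is mapped into the first subtree $t(\xi_{\gamma'})$ of $f(x)$. Hence $\xi_\gamma\leq\xi_{\gamma'}$, and each member of $K(\xi_\gamma)$ is at most some member of $K(\xi_{\gamma'})$. By Lemma~\ref{args} a) this gives $K(\xi_\gamma)\subseteq\gamma'$.

If the constants are of the second kind, then the final node of the second subtree $E(\alpha_\gamma,\gamma,\mathsf{in})$ of $x$ is mapped to a node $y$ with label $\mathsf{in}$ in $E(\alpha_{\gamma'},\gamma',\mathsf{in})$, and $\alpha_\gamma\leq\val(y)$. The value of $y$ is either $\alpha_{\gamma'}$, or it is $\alpha_\delta$ for the value $\delta$ of some declaration in that tree. In the latter case repeated use of (\ref{nest}) shows that $\delta\in H_{\gamma'}(\alpha_{\gamma'})$ and $\delta\geq\gamma'$, so that $\alpha_\delta<\alpha_{\gamma'}$ by Lemma~\ref{args} b). In both cases $\alpha_\gamma\leq\alpha_{\gamma'}$. For either kind, Lemma~\ref{args} c) now yields $\gamma\leq\gamma'$, and the induction is complete.

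It follows that the final node of $T(\alpha)$ is good. It is mapped to the only node of $T(\alpha')$ with label $\mathsf{out}$, and so $\alpha\leq\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The finite bad sequences of scoped $\Sigma_0$-trees form a primitive recursive tree. If $\rho>\alpha_0>\cdots>\alpha_k$, then $\langle T(\alpha_0),\ldots,T(\alpha_k)\rangle$ is defined by Lemma~\ref{basic} d) and bad by Lemma~\ref{reflect}. So this tree, if well-founded, has height at least $\rho$. By Theorem~\ref{kpm} its well-foundedness is not provable in $\KPM$.
\end{proof}

\section{Proof of the scoped tree theorem}

It remains to prove Theorem~\ref{truth}. We iterate the minimal bad sequence argument of Nash-Williams (1963) through the countable ordinals. The idea of such an iteration is taken from the proof of the gap theorem for ordinal labels by K\v{r}\'{\i}\v{z} (1989). In our case no ordinal labels are given in advance. Instead, each stage labels one new scope in infinitely many of the trees.

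Assume that $\langle T_i:i\in\N\rangle$ is a bad sequence of scoped $\Sigma$-trees. For every countable ordinal $\beta$ we construct an infinite set $N_\beta\subseteq\N$ and, for $i\in N_\beta$, a node $m^\beta_i$ of $T_i$ and a child $v_i^\beta$ of it, so that
\begin{enumerate}[(C1)]
\item $N_\beta\setminus N_\alpha$ is finite for $\alpha<\beta$,
\item $v_i^\alpha\leq m_i^\beta$ for $\alpha<\beta$ and $i\in N_\alpha\cap N_\beta$, and
\item $m_i^\beta\scope v_i^\beta$ for $i\in N_\beta$.
\end{enumerate}
By (C2) each $i$ lies in only finitely many of the sets $N_\beta$, since $T_i$ is finite. As there are uncountably many $\beta$, this will be the desired contradiction.

Suppose that the stages below $\beta$ have been completed. For $w\in T_i$ set
\[\ell_\beta(w):=\max\bigl(\{0\}\cup\{\alpha+1:\alpha<\beta,\ i\in N_\alpha,\ m_i^\alpha\scope w\}\bigr).\]
Call $u\in T_i$ \emph{$\beta$-eligible} if $v_i^\alpha\leq u$ for all $\alpha<\beta$ with $i\in N_\alpha$, and every $x\scope u$ is one of the corresponding nodes $m_i^\alpha$. A \emph{$\beta$-embedding} from $u\in T_i$ to $u'\in T_j$ is an embedding $f$ of the subtree at $u$ into the subtree at $u'$ so that $\ell_\beta(w)\leq\ell_\beta(f(w))$ for all $w\geq u$. A \emph{$\beta$-sequence} is a sequence $\langle u_i:i\in N\rangle$ of $\beta$-eligible nodes $u_i\in T_i$, where $N$ is infinite and $N\setminus N_\alpha$ is finite for all $\alpha<\beta$. (In this section the subscripts $i$ and $j$ always refer to the trees $T_i$ and $T_j$.) It is \emph{bad} if there are no $i<j$ in $N$ with a $\beta$-embedding from $u_i$ to $u_j$. We further require that
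\begin{enumerate}[(C1)]
\setcounter{enumi}{3}
\item $\langle m_i^\beta:i\in N_\beta\rangle$ is a bad $\beta$-sequence, and there is no bad $\beta$-sequence $\langle u_i:i\in N\rangle$ with $N\subseteq N_\beta$ and $m_i^\beta<u_i$ for all $i\in N$, and
\item $\langle v_i^\beta:i\in N_\beta\rangle$ is a bad $(\beta+1)$-sequence.
\end{enumerate}

\begin{lemma}\label{step}
If there is a bad $\beta$-sequence, then stage $\beta$ can be completed.
\end{lemma}

\begin{proof}
Fix the index set $N$ of a bad $\beta$-sequence, and consider only bad $\beta$-sequences indexed by subsets of $N$. Choose indices $i$ and nodes $m_i$ successively, each time with the subtree at $m_i$ as small as possible subject to the choices made so far beginning such a sequence. The result is a bad $\beta$-sequence $\langle m_i:i\in N_\beta\rangle$, and we set $m_i^\beta:=m_i$. It satisfies (C4): if $\langle u_i\rangle$ were a counterexample with least index $k$, then the $m_i$ with $i<k$ followed by the $u_i$ would form a bad $\beta$-sequence, against the choice of $m_k$. Conditions (C1), (C2) and (C4) persist when $N_\beta$ is thinned out. So we may assume that all $m_i$ have the same label and that $\ell_\beta(m_i)$ is weakly increasing in $i$.

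By (S2) the children of the $m_i$ are $(\beta+1)$-eligible. We claim that for some $c$ the $c$-th children contain an infinite bad $(\beta+1)$-sequence. Otherwise Ramsey's theorem provides $i<j$ so that for every $c$ there is a $(\beta+1)$-embedding from the $c$-th child of $m_i$ to that of $m_j$. Let $f$ be the union of these embeddings, extended by $f(m_i):=m_j$. If $m_i\scope w$, then $\ell_{\beta+1}(w)=\beta+1$, and so $m_j\scope f(w)$. Thus $f$ is an embedding. Now let $w>m_i$. If $m_j\scope f(w)$, then (S2) and (S3) give
\[\ell_\beta(w)\leq\ell_\beta(m_i)\leq\ell_\beta(m_j)\leq\ell_\beta(f(w)).\]
If not, then $\ell_\beta(w)\leq\ell_{\beta+1}(w)\leq\ell_{\beta+1}(f(w))=\ell_\beta(f(w))$. So $f$ is a $\beta$-embedding, which is impossible. This proves the claim.

After thinning out $N_\beta$ we thus have children $v_i^\beta$ satisfying (C5). If $m_i\scope v_i^\beta$ fails, then $v_i^\beta$ is $\beta$-eligible, and $\ell_{\beta+1}$ agrees with $\ell_\beta$ on its subtree. By (C4) this happens for only finitely many $i$, and removing these gives (C3).
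\end{proof}

The roots of the $T_i$ form a bad $0$-sequence, and (C5) provides a bad sequence at every successor stage. The next lemma therefore finishes the proof of Theorem~\ref{truth}.

\begin{lemma}
If all stages below the countable limit ordinal $\lambda$ have been completed, then there is a bad $\lambda$-sequence.
\end{lemma}

\begin{proof}
By (C1) there is an infinite $N\subseteq N_0$ so that $N\setminus N_\alpha$ is finite for all $\alpha<\lambda$. For $i\in N$ let $\alpha(i)$ be the largest $\alpha<\lambda$ with $i\in N_\alpha$, and set $w_i:=v_i^{\alpha(i)}$. These nodes are $\lambda$-eligible.

We claim that for each $\alpha<\lambda$ we have $m_j^\alpha\scope w_j$ for all but finitely many $j\in N$. Suppose that this fails for all $j$ in an infinite set $J\subseteq N\cap N_\alpha$. For $j\in J$, by (C3) and (S3), there is a least $\gamma(j)>\alpha$ so that $j\in N_{\gamma(j)}$ and $u_j:=m_j^{\gamma(j)}$ is not in the scope of $m_j^\alpha$. By (S3) the node $u_j$ is not in the scope of any $m_j^\delta$ with $\alpha\leq\delta<\gamma(j)$. Hence $u_j$ is $\alpha$-eligible, and by (S2) the functions $\ell_\delta$ with $\alpha\leq\delta\leq\gamma(j)$ all agree on its subtree.

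Thin out $J$ so that $j\in N_{\gamma(i)}$ and $\gamma(i)\leq\gamma(j)$ for all $i<j$ in $J$. Since $m_j^\alpha<u_j$, condition (C4) for $\alpha$ gives $i<j$ in $J$ and an $\alpha$-embedding from $u_i$ to $u_j$. By what we have just seen it is a $\gamma(i)$-embedding. But $u_i=m_i^{\gamma(i)}$ and $m_j^{\gamma(i)}\leq u_j$, so this contradicts (C4) for $\gamma(i)$. The claim is proved.

We may thus thin out $N$ so that $j\in N_{\alpha(i)}$ and $m_j^{\alpha(i)}\scope w_j$ for all $i<j$ in $N$. Suppose that $f$ is a $\lambda$-embedding from $w_i$ to $w_j$ for such a pair, and write $\alpha:=\alpha(i)$. Let $w\geq w_i$, and note that $\ell_{\alpha+1}(w)=\ell_\lambda(w)$. If $\ell_\lambda(f(w))\leq\alpha+1$, then also $\ell_{\alpha+1}(f(w))=\ell_\lambda(f(w))$. Otherwise $m_j^\delta\scope f(w)$ for some $\delta>\alpha$. Since $m_j^\alpha<m_j^\delta<w_j$, conditions (S2) and (S3) then give $m_j^\alpha\scope f(w)$, that is, $\ell_{\alpha+1}(f(w))=\alpha+1$. In both cases $\ell_{\alpha+1}(w)\leq\ell_{\alpha+1}(f(w))$. As $w_i=v_i^\alpha$ and $v_j^\alpha\leq w_j$, this contradicts (C5). So $\langle w_i:i\in N\rangle$ is bad.
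\end{proof}

Measuring a well-quasi-order by the height of its tree of finite bad sequences, we can summarize the situation as follows.
\begin{enumerate}[a)]
\item For finite graphs under the minor relation, the height is less than the proof-theoretic ordinal of $\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}$, by Krombholz and Rathjen (2020).
\item For the classes $\CC(T)$ under inclusion, it is at least $\psi_\Omega(\varepsilon_{M+1})\geq|\KPM|$.
\item The minor-closed classes either contain an infinite antichain, or they form a well-quasi-order of height at least $\psi_\Omega(\varepsilon_{M+1})$.
\end{enumerate}

\section{Possible lower bound improvements}

We see no reason to expect that $\KPM$ is the end of the scale, either for the scoped tree theorem or for $\MCC$. The proof of Lemma~\ref{reflect} uses that a constant is reached from $M$ by at most two collapsing steps, so that all of its arguments can be placed at the children of one declaration. In notation systems for $\Pi_3$-reflection such chains of collapses have unbounded length. It is open whether these systems can be coded by scoped trees as well.

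The graphs offer more freedom than we have used. One may give a block more than two ports for each child, and let different ports be adjacent to different sets of descendants. The separation argument of Section 3 then suggests that an inclusion of classes has to respect the number of disjoint local paths between two nodes, rather than only the distinction between one path and two. We do not know whether this leads beyond $\Pi^1_2\text{-}\mathrm{CA}_0$.

Finally, deeply nested scopes produce large complete minors, so our classes do not all exclude one fixed graph. Our argument therefore gives no such lower bound for the restriction of $\MCC$ to classes of planar graphs, and it remains possible that this case can be settled by the principles of the Graph Minors series.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Buchholz, W. (1993). A note on the ordinal analysis of KPM. In: J. Oikkonen and J. V\"a\"an\"anen (eds.), \emph{Logic Colloquium '90}, Lecture Notes in Logic 2, Springer.
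\item Carlson, T. (2016). Analysis of a double Kruskal theorem. arXiv:1603.01900.
\item Friedman, H., N. Robertson and P. Seymour (1987). The metamathematics of the graph minor theorem. In: \emph{Logic and Combinatorics}, Contemporary Mathematics 65, 229--261.
\item Georgakopoulos, A. (2025). On better-quasi-ordering under graph minors. arXiv:2510.19285.
\item K\v{r}\'{\i}\v{z}, I. (1989). Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture. \emph{Annals of Mathematics} 130, 215--226.
\item Krombholz, M. and M. Rathjen (2020). Upper bounds on the graph minor theorem. In: \emph{Well-Quasi Orders in Computation, Logic, Language and Reasoning}, Trends in Logic 53, Springer. arXiv:1907.00412.
\item Nash-Williams, C. St. J. A. (1963). On well-quasi-ordering finite trees. \emph{Proceedings of the Cambridge Philosophical Society} 59, 833--835.
\item Paul, C., E. Protopapas and D. M. Thilikos (2023). Graph parameters, universal obstructions, and WQO. arXiv:2304.03688.
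\item Rado, R. (1954). Partial well-ordering of sets of vectors. \emph{Mathematika} 1, 89--95.
\item Rathjen, M. (1991). Proof-theoretic analysis of KPM. \emph{Archive for Mathematical Logic} 30, 377--403.
\item Rathjen, M. (1994). Collapsing functions based on recursively large ordinals: A well-ordering proof for KPM. \emph{Archive for Mathematical Logic} 33, 35--55.
\item Robertson, N. and P. Seymour (2004). Graph Minors XX. Wagner's conjecture. \emph{Journal of Combinatorial Theory, Series B} 92, 325--357.
\item Thomas, R. (1989). Well-quasi-ordering infinite graphs with forbidden finite planar minor. \emph{Transactions of the American Mathematical Society} 312, 279--313.
\end{list}

\end{document}
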